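\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_c}
\newcommand{\vs}{\varsigma}
\newcommand{\tO}{\widetilde O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\begin{center}
{\Large\bf The Birth of the Core in Random Graphs,\\[1mm] Hypergraphs and Formulas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\mn{\bf Abstract.} Kim used Poisson cloning and the cut-off line algorithm to confine the emergence of the $t$-core of a random hypergraph, and the failure of the pure literal algorithm for random $k$-SAT, to a window of width $n^{-1/2}$. We run a single cut-off line through the whole random process, backwards in time. This gives the exact constants in Kim's tail bounds throughout the moderate deviation range. Inside the window it gives a three-term expansion of the probability that a core exists, with error $n^{-1/2}$ up to logarithms. The third term answers a question of Dembo and Montanari.

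\mn We also prove that the size of the first nonempty core fluctuates on the scale $n^{2/3}$, with Chernoff's distribution as its limit, and we find the scaling limit of its early growth. This answers a question of Janson and Luczak.

\section{Introduction}

Cores entered the theory of random graphs in 1984 through the work of Bollob\'as \cite{Bo}. The $t$-core of a hypergraph is what remains after vertices of degree less than $t$ have been deleted, with their edges, for as long as possible. Pittel, Spencer and Wormald \cite{PSW} found the threshold at which the $t$-core of $G(n,p)$, $t\ge3$, jumps from empty to linear size. Molloy \cite{Mo} did the same for hypergraphs and for the pure literal algorithm, which repeatedly deletes the clauses containing a variable that occurs with only one sign. Kim \cite[Theorems 1.7 and 1.9]{Kim} proved tail bounds for both problems that remain valid up to the edge of the critical window. The purpose of this paper is to make those bounds sharp and to describe the window itself.

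\mn{\bf The two models.} In the \emph{core model}, $k,t\ge2$ are fixed with $(k,t)\ne(2,2)$. Every $k$-subset of $n$ vertices arrives at an independent uniform time in $[0,\binom{n-1}{k-1}]$. At time $\lambda$ we see the binomial hypergraph $H(n,p\,;k)$ with $\lambda=p\binom{n-1}{k-1}$, and its \emph{core} is its $t$-core. We put
\[
q(x)=\Pr[\mathrm{Poi}(x)\ge t-1],\qquad b(x)=\Pr[\mathrm{Poi}(x)\ge t].
\]
In the \emph{SAT model}, $k\ge3$ is fixed, and each of the $2^k\binom nk$ clauses arrives at an independent uniform time in $[0,2^k\binom{n-1}{k-1}]$. We call variables vertices and clauses edges. The \emph{core} is the formula left by the pure literal algorithm, and
\[
q(x)=1-e^{-x/2},\qquad b(x)=q(x)^2.
\]
All results below hold in both models. We write $\cH$ for the process and $K(\lambda)$ for the number of vertices in its core at time $\lambda$. Let $T$ be the first time at which the core is nonempty, and let $m^*$ be the number of edges at that time. Thus $\Pr[m^*\le m]$ is the probability of a nonempty core in the uniform model with $m$ edges.

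Set
\[
L(x)=\log\frac{x}{q(x)^{k-1}},\qquad u(x)=(k-1)\frac{xq'(x)}{q(x)},\qquad\text{so that}\quad L'=\frac{1-u}{x}.
\]
The function $1/u$ is a power series with positive coefficients and constant term less than $1$. Hence $L$ has a unique minimum point $\rho$, given by $u(\rho)=1$, and $L''(\rho)>0$. The threshold is $\lc=e^{L(\rho)}$. For $\lambda>\lc$ the core has about $nb(x)$ vertices, where $x>\rho$ solves $L(x)=\log\lambda$.

\mn{\bf The emergence of the core.} For $\sigma\gg n^{-1/2}$, Kim proved that a core of linear size exists at time $\lc-\sigma$ with probability $e^{-\Omega(\sigma^2n)}$. He also proved that $K(\lc+\sigma)$ deviates from $nb(x)$ by $\alpha\sqrt{n/\sigma}$ with probability $e^{-\Omega(\alpha^2)}$, for $1\ll\alpha\ll\sigma\sqrt n$. The constants in the exponents were left open.

More is known in two cases. For graphs, Janson and Luczak \cite{JL} proved central limit theorems for $m^*$ and for the supercritical core, and found the limit law of the core at a fixed time in the window. Coja-Oghlan, Cooley, Kang and Skubch \cite{CCKS} added a local limit theorem for fixed $\lambda>\lc$. For the $2$-core of a hypergraph whose edges are independent $k$-tuples, Dembo and Montanari \cite{DM} found the Gaussian profile of the window and a correction of order $n^{-1/6}$, with error $O(n^{-\eta})$ for every $\eta<5/26$. Wu \cite{Wu} recently obtained the profile when the vertices of an edge are distinct. Dembo and Montanari expected their law to hold also for simple hypergraphs, for higher cores and for the pure literal algorithm. They predicted that the next term has order $n^{-1/3}$, and posed its form as an open problem \cite[Remark 2.4]{DM}.

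To state our results, let $W$ be a two-sided standard Brownian motion. The function $W(y)+y^2$ attains its minimum, denoted by $-M$, at a unique point $Z$ \cite{KP}. The law of $Z$ is Chernoff's distribution \cite{Ch}. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. For $x\ge\rho$ put $\chi=L'/b'$ and
\[
\vs(x)^2=(k-1)^2\,\frac{1-q}{q}+(k-1)\chi\,\frac{q+b-2qb}{q}+\chi^2\,b(1-b).
\]
We also need the following constants, all of which are positive:
\begin{gather*}
\vs_1^2=\vs(\rho)^2=(k-1)^2\,\frac{1-q(\rho)}{q(\rho)},\qquad \vs_2^2=\vs_1^2-\frac k{\lc},\\
a=\frac{L''(\rho)}2,\qquad \gamma^2=\frac{(k-1)(1+u'(\rho))}{\rho\,q(\rho)},\qquad \ell=(\gamma/a)^{2/3},\qquad\beta=a\ell^2=\gamma\sqrt\ell.
\end{gather*}

\mn{\bf Convention:} $f\ll g$ means $f=o(g)$, and $\tO$ allows a fixed power of $\log n$.

\begin{thm}\label{main}
{\rm Subcritical Phase:} If $0<\eps<b(\rho)$ is fixed and $n^{-1/2}\ll\sigma\ll1$, then
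\[
\Pr[K(\lc-\sigma)\ge\eps n]=\exp\Big(-(1+o(1))\frac{\sigma^2n}{2\lc^2\vs_1^2}\Big).
\]
The same formula holds for $\Pr[K(\lc+\sigma)<\eps n]$.

\mn{\rm Supercritical Phase:} Let $n^{-1/2}\ll\sigma=O(1)$, and let $x>\rho$ solve $L(x)=\log(\lc+\sigma)$. If $|\alpha|\ll\sigma\sqrt n$, then
\[
\Pr\Big[K(\lc+\sigma)<nb(x)+\alpha\,\frac{\vs(x)}{\chi(x)}\sqrt n\Big]=\Phi\big(\alpha+o(1+|\alpha|)\big).
\]

\mn{\rm Inside Window:} Let $(Y,\vs)$ be $(T,\vs_1)$ or $(km^*/n,\vs_2)$. Uniformly in $\alpha\in\mathbb R$, the probability that $Y\le\lc(1+\alpha\vs n^{-1/2})$ is
\begin{equation}\label{exp}
\Phi(\alpha)+\frac{\beta\,\E M}{\vs}\,\phi(\alpha)\,n^{-1/6}
-\frac{\beta^2(\E M^2-\E|Z|)}{2\vs^2}\,\alpha\phi(\alpha)\,n^{-1/3}+\tO(n^{-1/2}).
\end{equation}
\end{thm}

In the supercritical phase $\chi(x)\asymp\sqrt\sigma$. So the scale is Kim's, and each tail equals $e^{-(1+o(1))\alpha^2/2}$ when $|\alpha|\to\infty$. In the subcritical phase one must exclude small cores, which occur with polynomially small probability (see \cite{SS}).

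The third term of \eqref{exp} is really present, since $\E M\approx0.79$ \cite{JLM} and $\E|Z|\approx0.41$ \cite{GW}. As $m^*$ is an integer, the error term for $m^*$ is best possible up to the logarithms. The proof also gives \eqref{exp} in the model of \cite{DM}. For graphs, the limiting variance of $m^*/\sqrt n$ becomes $\lc^2(\lc/\rho-1)/4-\lc/2$. This is $0.763$ for $t=3$ and $0.885$ for $t=4$, the values computed numerically in \cite{JL}.

\mn{\bf The first core.} Janson and Luczak showed for graphs that $K(T)=nb(\rho)+o(n^{3/4})$ in probability. They asked for the true order of the fluctuations, and whether it is $n^{1/2}$. They also asked how the core grows just after its birth \cite[Remark 1.6]{JL}. Simulations \cite{ZC} point to the order $n^{2/3}$. For $\mu\ge0$ let
\[
Z(\mu)=\max\{y:\ W(y)+y^2\le\mu-M\},\qquad\text{so that } Z(0)=Z.
\]

\begin{thm}\label{first}
In the sense of finite-dimensional distributions,
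\[
\bigg(\frac{K(T+\lc\beta\mu\,n^{-2/3})-nb(\rho)}{\ell\,b'(\rho)\,n^{2/3}}\bigg)_{\mu\ge0}\longrightarrow\ (Z(\mu))_{\mu\ge0}.
\]
In particular, $n^{-2/3}(K(T)-nb(\rho))$ converges in distribution to $\ell\,b'(\rho)Z$.
\end{thm}

For the $3$-core of a graph, $b(\rho)\approx0.2676$ and $\ell\,b'(\rho)\approx0.90$.

The Poisson cell and the cut-off line are Kim's \cite{Kim}. Brownian motion with parabolic drift was brought to this problem in \cite{DM}, and the idea of reaching simple graphs through a few planted edges comes from \cite{JL}. Expansions like Lemma \ref{gauss} for Gaussian processes go back to Barbour \cite{Ba} and Daniels \cite{Da}. The main new step is Lemma \ref{ml}. It expresses the time at which the core reaches a given size through a running minimum in the cell, with an error of only $O(\log^2n)$ edges.

Section \ref{smodel} reduces the problem to a Poisson model, and Section \ref{scell} describes the backward algorithm. The large deviation inequalities are collected in Section \ref{sld}, and the main lemma is proved in Section \ref{sml}. Section \ref{sout} treats the subcritical and supercritical phases. Section \ref{sin} treats the window and the first core.

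\section{The Poisson Model and Planted Edges}\label{smodel}

In the \emph{Poisson model} $\cP$, independent uniform $k$-tuples of vertices (of literals, in the SAT model) arrive at total rate $n/k$. Repetitions are allowed, and degrees are counted with multiplicity. Fix a large constant $\lambda_1$. A \emph{planted list} $\Pi$ is a finite list of tuples with arrival times in $[0,\lambda_1]$, and $\cP+\Pi$ is $\cP$ with these edges added. We ignore the order inside an edge.

Comparison up to constant factors, as in \cite[Theorem 1.1]{Kim}, cannot transfer a limit law. We use an identity instead.

\begin{lem}\label{signed}
There is a signed measure $\pi$ on planted lists, with total mass $1$ and $\int e^{|\Pi|}\,d|\pi|=O(1)$, such that
\[
\E f(\cH)=\int\E f(\cP+\Pi)\,d\pi(\Pi)
\]
for every bounded measurable function $f$ of the process on $[0,\lambda_1]$.
\end{lem}

\begin{proof}
In both processes, different $k$-multisets arrive independent numbers of times in $[0,\lambda_1]$. Given these numbers, the arrival times are independent and uniform. For one multiset the generating functions of the number are $1+p(X-1)$ in $\cH$ and $e^{\mu(X-1)}$ in $\cP$. Write their quotient as $\sum_j\varphi_jX^j$. Put $j$ copies of the multiset into $\Pi$ with weight $\varphi_j$, at independent uniform times, and let $\pi$ be the product of these measures. This gives the identity.

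If the multiset repeats a vertex, then $p=0$ and $\sum|\varphi_j|e^j=e^{(1+e)\mu}$. These values of $\mu$ add up to $O(1)$. For each of the other $O(n^k)$ multisets, $\mu=\Theta(n^{1-k})$ and $p=\mu(1+O(1/n))$. So $\sum|\varphi_j|e^j=1+O(|p-\mu|+\mu^2)=1+O(n^{-k})$. The product of all these sums is bounded.
\end{proof}

Lists with $|\Pi|>\log n$ have $|\pi|$-mass $O(1/n)$. Hence an asymptotic formula for a probability passes to $\cH$, with an extra error $O(1/n)$, if it holds in $\cP+\Pi$ uniformly over $|\Pi|\le\log n$. For small probabilities we use the next lemma, where $K_\cP$ denotes the core size in $\cP$.

\begin{lem}\label{compare}
Fix $\eps>0$. There are constants $c,C>0$ such that the following hold for $\lambda\le\lambda_1$ and $i\ge\eps n$, with suitable $\lambda',\lambda''=\lambda+O(1/n)$.

{\rm(a)} $\Pr[K(\lambda)\in\mathcal A]\le C\Pr[K_\cP(\lambda')\in\mathcal A]$ for every set $\mathcal A$.

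{\rm(b)} $\Pr[K(\lambda)<i]\ge\Pr[K_\cP(\lambda'')<i]$ and $\Pr[K(\lambda)\ge i]\ge c\Pr[K_\cP(\lambda'')\ge i]-e^{-n}$.

\noindent Moreover, if $\eps$ is small enough, then with probability $1-O(1/n)$ neither $\cH$ nor $\cP$ has a nonempty core on fewer than $\eps n$ vertices before time $2\lc$.
\end{lem}

\begin{proof}
With probability bounded away from $0$, the process $\cP$ is \emph{simple} at time $\lambda'$: no edge repeats a vertex and no edge is repeated. Conditioned on this, it is $\cH$ at a time $\lambda'+O(1/n)$. This proves (a).

Erasing the edges with a repeated vertex and merging equal edges also turns $\cP$ at time $\lambda''$ into $\cH$ at a time $\lambda''+O(1/n)$. Erasure cannot enlarge the core, which gives the first part of (b). It leaves a simple core intact. So for the second part it is enough to show that a large core is simple with conditional probability at least $c$.

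Condition on the number of edges, which is $O(n)$ except with probability $e^{-n}$. Condition also on the vertex set of the core and on the edges outside the core. The core is then a uniform string of length $O(n)$ in which each of its vertices occurs at least $t$ times (each of its literals at least once). Let $n_j$ count the strings in which a given symbol occurs $j$ times. Changing one occurrence into another symbol gives $(j+1)(\eps n-1)n_{j+1}=O(n\,n_j)$ for every admissible $j$. So with probability at least $1/2$ the degrees satisfy $\max d_v\le\log n$ and $\sum d_v^2=O(n)$. Given such degrees, the core is a uniform configuration. It is simple as a hypergraph with probability
\[
\exp\big(-\tfrac{k-1}2\vartheta-\tfrac14\vartheta^2\,1(k=2)+o(1)\big),\qquad
\vartheta=\textstyle\sum d_v(d_v-1)/\sum d_v=O(1),
\]
by \cite[Lemma 5.1]{MW} for $k=2$ and \cite[Theorem 1.1]{BG} for $k\ge3$.

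Finally, a core on $i$ vertices has at least $m_i=\lceil ti/k\rceil$ edges, where $t=2$ in the SAT model. In either process, the expected number of $i$-sets spanning that many edges at time $2\lc$ is at most $C^i(i/n)^{(k-1)m_i-i}$. The exponent is an integer and is at least $i((k-1)(t-1)-1)/k>0$. So the sum over $i<\eps n$ is $O(1/n)$.
\end{proof}

\section{The Poisson Cell and the Backward Cut-Off Line Algorithm}\label{scell}

Give each vertex $v$ an independent Poisson process $d_v(x)$, $x\ge0$, of rate one. Its points are the \emph{clones} of $v$, and the family of these processes is the \emph{cell}. In the SAT model each clone also has an independent uniform sign. A vertex is \emph{high at $x$} if it has at least $t$ clones (clones of both signs) in $[0,x]$, and \emph{low} otherwise.

Let $\theta_v$ be the position at which $v$ becomes high, and let $\nu_v=d_v(\theta_v)-1$. Then $\nu_v=t-1$ in the core model, while $\Pr[\nu_v=j]=2^{-j}$ for $j\ge1$ in the SAT model. In both cases $\nu_v$ is independent of $d_v(\cdot)$, and
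\[
b(x)=\Pr[d_v(x)>\nu_v],\qquad q(x)=\Pr[d_v(x)\ge\nu_v].
\]
This is why the two models can be treated together. Define
\[
B_v(x)=1(\theta_v\le x),\qquad R_v=\nu_vB_v,\qquad H_v=d_vB_v,\qquad S_v=H_v-kR_v.
\]
Their sums over $v$ are $B,R,H,S$, and their means are $b,r,h,s$. Let $N=\sum_vd_v$. The pair $(\nu_v,\theta_v)$ has density $f_j(x)=\Pr[\nu_v=j]\,e^{-x}x^j/j!$, and direct calculation gives
\begin{equation}\label{means}
\begin{gathered}
h=xq,\qquad b'=\sum f_j=q-b,\qquad r'=\sum jf_j=xq',\qquad s'=q(1-u)=hL',\\
\sum j^2f_j=xq'+x^2(q'+q''),\qquad \E H_v^2=xq+x^2(q+q').
\end{gathered}
\end{equation}

We generate $\cP+\Pi$ backwards from a very late time. Let $m_0=n^4$. Let $\tau_0$ be the arrival time of random edge number $m_0+1$, and let $x_0$ be the position of clone number $km_0+1$ from the left. The clones to the left of $x_0$ have independent uniform labels. So the first $m_0$ random edges may be obtained as a uniform partition of these clones into $k$-sets, and we reveal the partition as we go. Call a vertex \emph{removable} if, among the remaining clones and planted edges, it has degree less than $t$ (it does not occur with both signs).

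\mn{\bf The backward algorithm.} Start with time $\tau=\tau_0$ and with the cut-off line at $x=x_0$. Repeat the following while edges remain.

\mn(a) If a remaining planted edge contains a removable vertex, delete it. If some remaining clone belongs to a removable vertex, choose such a clone uniformly and delete it. Then move the line left until it has met $k-1$ further remaining clones, and delete these. The $k$ clones form an edge. This is a \emph{forced step}.

\mn(b) If (a) does not apply, the remaining edges form the core, and we are in a \emph{core state}. Decrease $\tau$ to the latest arrival time of a remaining edge, and delete that edge. If it is not planted, it consists of the next $k$ remaining clones met by the line. This is a \emph{free step}.

\medskip
Given the degrees and signs at $x_0$ and the history of the algorithm, the remaining clones have independent uniform positions in $[0,x]$. The line therefore samples them uniformly, and the process generated has the law of $\cP+\Pi$. Functions of the position of the line are evaluated just to the left of the last clone met.

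Likewise, the remaining random edges have independent uniform arrival times in $[0,\tau]$. While $m$ of them remain, free steps occur at rate $m$ on the scale $\log(1/\tau)$. We realize them with independent standard exponential variables $\xi_1,\xi_2,\dots$, independent of the cell and of $\tau_0$: the rate integrates to $\xi_j$ between free steps $j-1$ and $j$. Suppose that free step $j$ begins at time $\tau_j$ and position $x_j$, with $e_j$ random edges remaining, and put $e_0=m_0$. Then
\begin{equation}\label{clock}
\xi_j/e_{j-1}\le\log(\tau_{j-1}/\tau_j)\le\xi_j/e_j.
\end{equation}
The arrival time of an edge deleted in a forced step at time $\tau$ is never used. Given the whole run, such times are independent and uniform in the respective intervals $[0,\tau]$.

When the line is at $x$, let $J(x)$ be the number of free steps begun. Let $A(x)$ be the number of remaining clones of low vertices, and let $D(x)$ be the number of clones whose vertex was already low when the line met them. Put $S_0=km_0-kR(\infty)$. If all vertices are high at the start, then
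\begin{equation}\label{id}
kJ(x)=S_0-S(x)+(k-1)A(x)+kD(x)+O(1).
\end{equation}
Indeed, no clone of a high vertex is ever chosen in (a), so $v$ has exactly $\nu_v$ clones left when it turns low. The number of forced steps begun is therefore
\begin{equation}\label{forced}
R(\infty)-R(x)-A(x)-D(x).
\end{equation}
Each step removes $k$ clones, and $H(x)+A(x)$ clones remain. This gives \eqref{id}.

\section{Large Deviation Inequalities}\label{sld}

Fix a small $\eps>0$ and constants $0<x_-<\rho<x_+$ with $b(x_-)<\eps<b(\rho)$ and $b(x_+)>1-\eps$. Take $\lambda_1>3e^{L(x_+)}$. Suppose that $\log n\le z\ll n$ and $|\Pi|\le z$, and put
\[
\delta=(z/n)^{1/3},\qquad\Delta=z\log(n/z).
\]
Then $z\ll\Delta\ll n^{1/4}z^{3/4}\ll n\delta^2\ll\sqrt{nz}$.

\mn{\bf Convention:} From now on, an estimate for random quantities holds with probability $1-O(e^{-z})$, simultaneously for all values of its variables. The implied constants are deterministic and do not depend on $z$ or $\Pi$.

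\medskip
Increasing the constant in a single Chernoff bound replaces $e^{-z}$ by any fixed power of it. So union bounds over polynomially many cases are allowed. We write $\bar F=F-\E F$.

\begin{lem}\label{conc}
For $F\in\{N,B,R,H,S\}$ and $0\le x\le y\le n^4$,
\begin{equation}\label{inc}
\bar F(y)-\bar F(x)=O\big(\sqrt{nz(y-x)}+z\big).
\end{equation}
For all $x\ge x_-$,
\begin{equation}\label{glob}
\bar B(x),\ \bar R(x)=O(\sqrt{nz}),\qquad \bar H(x),\ \bar S(x)=O(\sqrt{nz}\,x^{2/3}).
\end{equation}
All vertices are high at $n^3$, and $x_0,\tau_0=kn^3(1+O(1/n))$. Each of $\max_v\nu_v$, $R(\infty)-R(n/z)$, and the sum of $\nu_v$ over the vertices of $\Pi$ is $O(z)$.
\end{lem}

\begin{proof}
The increment of one vertex over $(x,y]$ is bounded by a constant times $d_v(y)-d_v(x)+\nu_v1(x<\theta_v\le y)$. The variable $\nu_v$ has an exponential tail, and given $\nu_v$ the density of $\theta_v$ is at most $1$. For $y-x\le1$, the $j$th absolute moment of the increment is thus at most $C^jj!(y-x)$, and Bernstein's inequality applies. For longer intervals and for \eqref{glob}, use that $N$ is a Poisson process and that $B_v$, $R_v$ and $d_v-H_v$ lie in $[0,\nu_v]$. Now take a union bound over a grid of mesh $1/n$ and use the monotonicity of $N,B,R,H$. Beyond $n^3$ we have $H=N$, and a union bound over integer $x$ suffices.

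For small $c>0$ we have $\E\exp(c\nu_v1(\theta_v>x))\le1+Ce^{-cx}$. Since $ne^{-cn/z}=O(z)$, this bounds $R(\infty)-R(n/z)$. The other assertions are standard tail bounds.
\end{proof}

In particular $H(x)\asymp nx$ for $x\ge x_-$, and all jumps are $O(z)$. Our central object is
\[
\Psi(x)=\log\frac{H(x)}n+k\int_x^\infty\frac{dR}{H}.
\]
By \eqref{means}, its deterministic version is $\log h+k\int_x^\infty r'/h=L(x)$. Its linearization involves the independent variables
\[
g_v(x)=\frac{H_v(x)}{h(x)}+k\int_x^\infty\frac{dR_v}h-k\int_x^\infty\frac{H_vr'}{h^2}\,dy,
\]
which have mean $1$. Integration by parts gives
\begin{equation}\label{parts}
\sum_v(g_v(x)-1)=\frac{\bar H(x)-k\bar R(x)}{h(x)}+k\int_x^\infty\frac{\bar Rh'-\bar Hr'}{h^2}\,dy.
\end{equation}

\begin{lem}\label{psi}
For $x_-\le x\le y$,
\begin{align}
\Psi(y)-\Psi(x)&=\int_x^y\frac{dS}H+O(z/n),\label{dS}\\
\Psi(x)-L(x)&=\frac1n\sum_v(g_v(x)-1)+O(\Delta/n)=O(\sqrt{z/n}).\label{lin}
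\end{align}
If also $x\le x_+$, then
\begin{equation}\label{psiinc}
\Psi(y)-\Psi(x)=L(y)-L(x)+O\big(\sqrt{z\min(y-x,1)/n}+z/n\big).
\end{equation}
\end{lem}

\begin{proof}
Replacing $d\log H$ by $dH/H$ costs $O(z)\int dH/H^2=O(z/n)$. This proves \eqref{dS}.

Expand $\log H$ and $1/H$ in $\bar H/(nh)=O(\sqrt{z/n})$. The error in the first equality of \eqref{lin} is then
\[
-kn^{-2}\int_x^\infty h^{-2}\bar H\,d\bar R+O(z/n).
\]
On an interval $(y,y']$ of length at most $1$, with $y\le n^3$, consider the left Riemann sums of $\int\bar H\,d\bar R$ over successive dyadic subdivisions. The first sum is $O(nzy^{2/3})$. Passing from $2^j$ to $2^{j+1}$ parts adds $2^j$ products of an increment of $\bar H$ and an increment of $\bar R$. By \eqref{inc}, these total $O(nz)$ as long as $2^j\le n/z$. At mesh $O(z/n)$ the sum is within $O(nz)$ of the integral, because $\bar H$ oscillates by $O(z)$ on each part and $\bar R$ has total variation $O(n)$. Hence $\int_y^{y'}\bar H\,d\bar R=O(n\Delta y^{2/3})$. Insert the monotone weight $h^{-2}\asymp y^{-2}$ by parts, and sum over unit intervals. The range beyond $n^3$ is exponentially small. This proves the first equality in \eqref{lin}. The second follows from \eqref{parts} and \eqref{glob}.

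For $y-x\ge1$, \eqref{psiinc} follows from \eqref{lin}. Otherwise $S$ has total variation $O(n(y-x)+z)$ on $(x,y]$, so we may replace $H$ by $nh$ in \eqref{dS}. Then use $s'/h=L'$, and bound $\int d\bar S/(nh)$ by parts and \eqref{inc}.
\end{proof}

\begin{lem}\label{draw}
Let $\delta_x=\min(1,|x-\rho|+\delta)$. For each fixed $C$,
\[
S(x)-S(y)\le O(z/\delta_x)\qquad(\rho-C\delta\le x\le y).
\]
There is also a constant $C_0$ such that $S(x)>S(\rho)$ and $\Psi(x)>\Psi(\rho)+\delta^2$ whenever $x\ge x_-$ and $|x-\rho|\ge C_0\delta$.
\end{lem}

\begin{proof}
Both $s'$ and $L'$ have the sign of $x-\rho$ and a simple zero at $\rho$. Also $s'\to1$ at infinity, and $S$ is nondecreasing beyond $n^3$. For $x\ge\rho+\delta$, \eqref{inc} gives
\[
S(x)-S(y)\le-cn\delta_x(y-x)+O\big(\sqrt{nz(y-x)}+z\big)\le O(z/\delta_x).
\]
On $[\rho-C\delta,\rho+\delta]$ the function $S$ oscillates by $O(n\delta^2)=O(z/\delta)$. This proves the first assertion. The second follows from \eqref{inc} and \eqref{psiinc} with one endpoint at $\rho$.
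\end{proof}

We need one inequality for the clocks. Suppose that each $c_j$ is determined before $\xi_j$ is revealed, and let $c,V$ be deterministic. Then
\begin{equation}\label{mart}
\sum_{j\le J}c_j(\xi_j-1)=O(\sqrt{Vz}+cz)\quad\text{for all $J$ with }\max_{j\le J}|c_j|\le c,\ \sum_{j\le J}c_j^2\le V.
\end{equation}
This is the usual supermartingale bound, since $\E e^{y(\xi_j-1)}\le e^{2y^2}$ for $|y|\le1/2$.

\section{The Main Lemma}\label{sml}

Let $T_i$ be the first time at which the core has at least $i$ vertices. In the cell, put
\[
X_i=\min\{x:B(x)\ge i\},\qquad\Psi_*(x)=\inf_{y\ge x}\Psi(y),\qquad\hat J(x)=\frac1k\Big(S_0-\inf_{y\ge x}S(y)\Big).
\]
For $x\ge\rho$, the deterministic counterpart of $\hat J$ is $J_0(x)=(\E S_0-ns(x))/k$. Let $y_j\ge\rho$ solve $J_0(y_j)=j$, and put $y_j=\rho$ if $j>J_0(\rho)$. Define
\[
\omega_j=\frac k{nh(y_j)},\qquad\Gamma(J)=\sum_{j\le J}\omega_j(\xi_j-1).
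\]
By \eqref{mart},
\begin{equation}\label{gam}
\Gamma(J)-\Gamma(J')=O\big((\sqrt{z|J-J'|}+z)/n\big)\qquad(J,J'\le2m_0).
\end{equation}

\begin{lem}[Main lemma]\label{ml}
In $\cP+\Pi$, for $\eps n\le i\le(1-\eps)n$,
\[
\log T_i=\Psi_*(X_i)-\Gamma(\hat J(X_i))+O(\Delta/n).
\]
Moreover, the first core with at least $\eps n$ vertices has $B(x)+O(z)$ vertices, for some $x\ge x_-$ with $\Psi(x)\le\Psi_*(x_-)+O(\Delta/n)$.
\end{lem}

The main terms do not involve $\Pi$. This supplies the uniformity needed for Lemma \ref{signed}.

\begin{proof}
{\it Step 1: few low clones are met.} A low vertex that lies in no planted edge is removable. So in a core state at position $x$ we have $A(x)=O(z)$, and the core has between $B(x)$ and $B(x)+kz$ vertices. Compare \eqref{id} at $x$ with \eqref{id} at the start of the latest free step. Since $D$ grows as the line moves, Lemma \ref{draw} gives
\begin{equation}\label{A}
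(k-1)A(x)\le S(x)-S(x_{J(x)})+O(z)\le O(z/\delta_x)\qquad(x\ge\rho-C\delta)
\end{equation}
for each fixed $C$.

The line meets clones of low vertices at rate $A(x)/x$. For fixed $y$, the process
$\exp\big(D(x)-D(y)-(e-1)\int_x^yA(w)\,dw/w\big)$ is therefore a supermartingale as $x$ decreases. A union bound over $y\in\mathbb Z/n$, together with $A\le R(\infty)=O(n)$, gives
\begin{equation}\label{D}
D(x)-D(y)=O\Big(z+\int_x^yA(w)\frac{dw}w\Big)\qquad(x_-\le x\le y\le n/z).
\end{equation}
Also $D(n/z)\le R(\infty)-R(n/z)=O(z)$. With \eqref{A}, this yields $D(\rho-C\delta)=O(\Delta)$.

\mn{\it Step 2: the last core state.} Suppose there is a core state at $x\in[x_-,\rho-\delta]$. The number $A$ falls by at most two for each clone met, up to an additive constant. Hence $A=O(n\delta)$ on $[x,x+\delta]$, and \eqref{D} gives $D(x)-D(x+\delta)=O(n\delta^2)$. By \eqref{id},
\[
S(x)-S(x+\delta)\le O(n\delta^2).
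\]
By \eqref{inc}, the left side is at least $cn\delta(\rho-x-\delta)-O(n\delta^2)$. Thus $\rho-x=O(\delta)$. We may therefore fix $C\ge C_0$ so that there is no core state in $[x_-,\rho-C\delta]$. The functions $J$, $\hat J$ and $\Psi_*$ are constant on this interval.

\mn{\it Step 3: free steps follow the running minimum.} For $\rho-C\delta\le x\le x_0$, \eqref{id} reads
\[
kJ(x)=S_0-S(x)+\mathcal E(x),\qquad\mathcal E=(k-1)A+O(\Delta).
\]
Now $J$ grows as the line moves, $A\ge0$ everywhere, and $A=O(z)$ at $x_{J(x)}$. It follows that
\begin{equation}\label{J}
J(x)=\hat J(x)+O(\Delta)\qquad(x_-\le x\le x_0).
\end{equation}
The numbers $e_1,e_2,\dots$ are distinct integers, and $ke_j=H(x_j)+O(z)$. So
\[
\sum_{j\le J(x)}\frac1{e_j}=\sum_{j\le J(x)}\frac k{H(x_j)}+O(z/n)=\int_x^{x_0}\frac{dS-d\mathcal E}H+O(z/n).
\]
Integrate the $\mathcal E$ term by parts. By \eqref{A} we have $\int_x^{x_0}|\mathcal E|\,dH/H^2=O(\Delta/n)$. To see this, cut $[\rho-C\delta,\rho+1]$ into intervals of length $\delta$, on each of which $H$ grows by $O(n\delta)$, and sum the harmonic series. Using \eqref{dS} and $\Psi(x_0)=\log\tau_0+O(1/n)$, we obtain for $x\ge\rho-C\delta$
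\begin{equation}\label{harm}
\log\tau_0-\sum_{j\le J(x)}\frac1{e_j}=\Psi(x)-(k-1)\frac{A(x)}{H(x)}+O(\Delta/n).
\end{equation}
The left side is nondecreasing in $x$. It is at most $\Psi+O(\Delta/n)$, with equality in core states. Hence it equals $\Psi_*(x)+O(\Delta/n)$ for all $x\in[x_-,x_0]$.

By Step 2, the last core state with $x\ge x_-$ has more than $\eps n$ vertices. All later ones have fewer, since $b(x_-)<\eps$. Applying \eqref{harm} in that state proves the second assertion of the lemma.

\mn{\it Step 4: the clock.} Let $J\le J(x_-)$. Since $\xi_j=O(z)$ for $j\le m_0$, the gaps between the two bounds in \eqref{clock} telescope to $O(z/n)$. Thus
\[
\log\tau_J=\log\tau_0-\sum_{j\le J}\frac1{e_j}-\sum_{j\le J}\frac{\xi_j-1}{e_{j-1}}+O(z/n).
\]
We replace $1/e_{j-1}$ by $\omega_j$. By \eqref{id}, \eqref{glob} and Step 1, we have $J(x_-)\le J_0(\rho)+O(\sqrt{nz})$ and
\[
s(x_{j-1})-s(y_j)=O\big(\sqrt{z/n}\;x_{j-1}^{2/3}\big).
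\]
Put $j'=\max(J_0(\rho)-j,\sqrt{nz})$. Recall that $s'(x)\asymp\min(x-\rho,1)$ for $x>\rho$, and that $x_{j-1}\ge\rho-C\delta$. Therefore
\begin{equation}\label{xy}
|x_{j-1}-y_j|=\begin{cases}O(\sqrt{z/j'})&\text{if }j'\le n,\\
O(\sqrt{z/n}\;y_j^{2/3})&\text{if }j'>n,\text{ in which case }y_j\asymp j'/n.\end{cases}
\end{equation}
By \eqref{glob}, $|1/e_{j-1}-\omega_j|$ obeys the same bounds divided by $ny_j^2$. The squares of these differences add up to $O(\Delta/n^2)$. As $e_{j-1}$ is determined before $\xi_j$, \eqref{mart} applies, and with Step 3 it gives
\begin{equation}\label{tau}
\log\tau_{J(x)}=\Psi_*(x)-\Gamma(J(x))+O(\Delta/n)\qquad(x_-\le x\le x_0).
\end{equation}
By \eqref{J} and \eqref{gam}, we may replace $\Gamma(J(x))$ by $\Gamma(\hat J(x))$.

\mn{\it Step 5: hitting times.} Let $J=J(X_i)$. The core at time $\tau_J$ has at least $i$ vertices, so $T_i\le\tau_J$. Any core state with at least $i$ vertices has $B(x)\ge i-kz$, and so $x\ge X_i-O(z/n)$ by \eqref{inc}. Only $O(z)$ free steps begin in an interval of length $O(z/n)$. Hence
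\[
0\le\log(\tau_J/T_i)\le O(1/n)\sum_{J<j\le J+O(z)}\xi_j=O(z/n).
\]
Together with \eqref{tau}, this completes the proof.
\end{proof}

\section{The Subcritical and Supercritical Phases}\label{sout}

Let $I(x)=\int_x^\infty s'/h^2$. The weights $\omega_j$ are monotone, so comparison with an integral gives
\begin{equation}\label{vgam}
n\Var\Gamma(J_0(x))=kI(x)+O(1/n)\qquad(\rho\le x\le x_+).
\end{equation}
The process $S_v$ jumps by $1$ at rate $b$, when a high vertex gains a clone. It jumps by $1-(k-1)j$ at rate $f_j$, when $v$ turns high with $\nu_v=j$. Accordingly, let $\bk(x)$ be the vector with coordinates $\sqrt b$ and $(1-(k-1)j)\sqrt{f_j}$, $j\ge1$. By \eqref{means},
\begin{equation}\label{kap}
|\bk|^2=q\big[(1-u)^2+(k-1)x(u+u')\big],\qquad\text{and so}\quad\gamma=|\bk(\rho)|/h(\rho)>0.
\end{equation}

\begin{lem}\label{var}
For $x\ge\rho$, we have $\Var\big(g_v(x)-\chi(x)B_v(x)\big)+kI(x)=\vs(x)^2$.
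\end{lem}

\begin{proof}
Condition on the cell up to $x$. If $v$ is high with $d$ clones, then the conditional mean of $g_v(x)$ is
\[
\frac d{h(x)}-k\int_x^\infty(d+y-x)\frac{r'}{h^2}\,dy=dI-c,\qquad\text{where } c=xI+\frac{k-1}q-k.
\]
This gives
\begin{equation}\label{cov}
\Cov(g_v,B_v)=hI-bc-b=xb'I-(k-1)b\,\frac{1-q}q.
\end{equation}
Next, $dg_v=dS_v/h-H_vs'h^{-2}dx$. A jump of $g_v$ of size $y$ changes $g_v^2$ by $2yg_v-y^2$, with $g_v$ taken after the jump, when $v$ is high. Summing over the two kinds of jump and adding the drift gives
\[
(\Var g_v)'=\frac2h\Big[I\Big(h+b+\sum_j(j+1)(1-(k-1)j)f_j\Big)-cs'\Big]-\frac{|\bk|^2}{h^2}-\frac{2s'}{h^2}\big(I\,\E H_v^2-ch\big).
\]
The terms with $c$ cancel, and \eqref{means} reduces the rest to $-2u'I-|\bk|^2/h^2$. It follows that
\[
\Var g_v+kI=2(1-u)I+(k-1)\frac{1-u}h+(k-1)^2\,\frac{1-q}q,
\]
since both sides vanish at infinity and, by \eqref{kap}, have the same derivative. Now combine this with \eqref{cov}, $\Var B_v=b(1-b)$ and $1-u=\chi xb'$.
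\end{proof}

Both phases follow from one statement about hitting times.

\begin{thm}\label{hit}
Let $\eps n\le i\le(1-\eps)n$, $x=\max(\rho,b^{-1}(i/n))$ and $|\alpha|\ll\sqrt n$. Then in $\cH$,
\[
\Pr\big[\log T_i\le L(x)+\alpha\vs(x)n^{-1/2}\big]=\Phi\big(\alpha+o(1+|\alpha|)\big).
\]
\end{thm}

\begin{proof}
Work first in $\cP+\Pi$ with $z=\log n+\alpha^2$. Let $y=\max(X_i,\rho)$, so that $y=x+O(\sqrt{z/n})$. For $y'\ge X_i$ we have $L(y')-L(y)\ge c\min((y'-y)^2,1)$. Two applications of \eqref{psiinc} give
\[
\Psi_*(X_i)=\Psi(y)+O(\delta^2)=\Psi(x)+L'(x)(y-x)+O(\delta^2).
\]
We claim that $L'(x)(y-x)=-\chi(x)\bar B(x)/n+O(\delta^2)$. If $x=\rho$ or $y=\rho$, then $L'(x)=O(\sqrt{z/n})$ and both terms are $O(z/n)$. Otherwise $B(y)=i=nb(x)$, and the claim follows from \eqref{inc}.

Also $\hat J(X_i)=J_0(x)+O(\sqrt{nz})$. The main lemma, \eqref{lin} and \eqref{gam} now give
\[
\sqrt n(\log T_i-L(x))=\frac1{\sqrt n}\sum_v\big(\bar g_v(x)-\chi(x)\bar B_v(x)\big)-\sqrt n\,\Gamma(J_0(x))+O(\sqrt n\,\delta^2).
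\]
The error is $O(z^{2/3}n^{-1/6})=o(1+|\alpha|)$. The exceptional probability $O(e^{-z})$ is negligible compared with either Gaussian tail.

The main term is a sum of independent variables. The $g_v(x)$ have a uniformly bounded exponential moment, by Jensen's inequality, because $d_v(y)/h(y)$ does for $y\ge\rho$ and $r'/h$ is integrable. By Lemma \ref{var} and \eqref{vgam}, the logarithmic moment generating function of the main term is $(1+o(1))\vs(x)^2w^2/2$ at every $w=o(\sqrt n)$. The formula in $\cP+\Pi$ follows, from the central limit theorem if $\alpha$ is bounded and from the G\"artner--Ellis theorem if $|\alpha|\to\infty$. Passing to subsequences, these are the only cases. We transfer the formula to $\cH$ by Lemma \ref{signed} in the first case and by Lemma \ref{compare}(a),(b) in the second.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} outside the window.} We use that $K(\lambda)\ge i$ if and only if $T_i\le\lambda$. For the subcritical statement take $i=\lceil\eps n\rceil$, so that $x=\rho$.

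For the supercritical statement, take $\eps$ small and $i=\lceil nb(x)+\alpha\sqrt n\,\vs(x)/\chi(x)\rceil$. Let $x'=b^{-1}(i/n)$. Since $\chi(x)\asymp x-\rho\asymp\sqrt\sigma$, the hypothesis on $\alpha$ gives $|x'-x|\ll x-\rho$. Hence
\[
L(x')-L(x)=(1+o(1))\chi(x)(b(x')-b(x))=\big(\alpha+o(1+|\alpha|)\big)\vs(x)n^{-1/2},
\]
and Theorem \ref{hit} applies at $x'$.\qed

\section{The Emergence of the Core}\label{sin}

In this section $z=\log n$, so estimates hold with probability $1-O(1/n)$. We work in $\cP+\Pi$, with $T$ replaced by $T'=T_{\lceil\eps n\rceil}$ and $m^*$ by the number $m'$ of edges at time $T'$. The main lemma gives $T'<2\lc$. So Lemma \ref{signed} carries the results to $\cH$, where $T=T'$ with probability $1-O(1/n)$ by Lemma \ref{compare}.

Put $\delta_*=\ell n^{-1/3}\log n$. By Lemma \ref{draw}, only the interval $|x-\rho|\le\delta_*$ matters for the minimum of $\Psi$.

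\begin{lem}\label{kmt}
There are jointly Gaussian centred variables $G_0,\eta$ and a two-sided standard Brownian motion $W$, with a joint law not depending on $n$, that can be coupled with the cell so that
\[
\sqrt n\,(\Psi(\rho+y)-L(\rho))=G_0+\gamma W(y)+\eta y+a\sqrt n\,y^2+\tO(n^{-1/2})\qquad(|y|\le\delta_*).
\]
Here $\Var G_0=\Var g_v(\rho)$. The functions $\E[\eta W(y)]$ and $\E[G_0W(y)]$ are Lipschitz near $0$, and $\E[G_0W(y)]=c_1y-\gamma|y|/2+O(y^2)$ for a constant $c_1$.
\end{lem}

\begin{proof}
We use two forms of the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. The centred counting function of $n$ uniform variables can be coupled with $\sqrt n$ times a Brownian bridge. A centred unit Poisson process on $[0,n^2]$ can be coupled with a Brownian motion. In both cases the uniform error is $O(\log n)$ with probability $1-O(1/n)$.

Encode $(\nu_v,\theta_v)$ by one uniform variable, using the lexicographic order. The increment of the bridge corresponding to $\{\nu_v=j,\ \theta_v\le x\}$ can be written as
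\[
U_j(x)=\int_0^x\sqrt{f_j}\,dW_j-\zeta\int_0^xf_j,\qquad\zeta=\sum_j\int_0^\infty\sqrt{f_j}\,dW_j,
\]
with independent Brownian motions $W_j$. Put $U_B=\sum U_j$ and $U_R=\sum jU_j$. The terms with $j>\log^2n$ are negligible. So $\bar B=\sqrt n\,U_B+\tO(1)$ and $\bar R=\sqrt n\,U_R+\tO(1)$.

Given all of this, $H-B-R$ is a Poisson process of intensity $B$. For $x\le\log^2n$ it equals $\int_0^xB+\int_0^x\sqrt B\,dW_0+\tO(1)$, with a further independent Brownian motion $W_0$. Bernstein's inequality gives $\sqrt B-\sqrt{nb}=\tO(1)$ uniformly. Hence $\bar H=\sqrt n\,U_H+\tO(1)$ on this range, where
\[
U_H(x)=U_B(x)+U_R(x)+\int_0^xU_B+\int_0^x\sqrt b\,dW_0.
\]
Since $r'$ decays exponentially, \eqref{parts} and \eqref{lin} give $\sqrt n(\Psi-L)=G+\tO(n^{-1/2})$ near $\rho$, where
\[
G(x)=\frac{U_H(x)-kU_R(x)}{h(x)}+k\int_x^\infty\frac{U_Rh'-U_Hr'}{h^2}\,dy.
\]
With $\mathbf W=(W_0,W_1,\dots)$ we have
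\begin{equation}\label{US}
U_H-kU_R=\int_0^x\bk\cdot d\mathbf W+\int_0^xU_B-(b-(k-1)r)\zeta.
\end{equation}
Thus $dG=h^{-1}\bk\cdot d\mathbf W+\eta(x)\,dx$, where $\eta(x)$ is a combination of $U_B$, $U_H$ and $\zeta$ with smooth coefficients. Set $G_0=G(\rho)$, $\eta=\eta(\rho)$ and
\[
W(y)=|\bk(\rho)|^{-1}\,\bk(\rho)\cdot(\mathbf W(\rho+y)-\mathbf W(\rho)).
\]
Freezing $\bk/h$ and $\eta(\cdot)$ at $\rho$ costs $\tO(\delta_*^{3/2})$. Replacing $L$ by its quadratic Taylor polynomial costs $O(\sqrt n\,\delta_*^3)$. Both errors are $\tO(n^{-1/2})$. The central limit theorem identifies $\Var G_0$.

Finally, $G_0$ and $\eta$ are Wiener integrals against $\mathbf W$, with kernels that are bounded near $\rho$. The first term of \eqref{US} contributes $\bk(x)1(x<\rho)/h(\rho)$ to the kernel of $G_0$. All other contributions are Lipschitz near $\rho$. So the derivative of $\E[G_0W(y)]$ is $\gamma\,1(y<0)$ plus a Lipschitz function, which gives the last formula.
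\end{proof}

Below we substitute $y=\ell n^{-1/3}w$ and use the standard Brownian motion $\hat W(w)=(\ell n^{-1/3})^{-1/2}W(y)$. Then
\[
\gamma W(y)+a\sqrt n\,y^2=\beta n^{-1/6}\big(\hat W(w)+w^2\big).
\]

\mn{\bf Proof of Theorem \ref{first}.} Uniformly for $|w|\le\log n$,
\begin{align*}
\Psi(\rho+y)-\Psi(\rho)&=\beta n^{-2/3}\big(\hat W(w)+w^2+o(1)\big),\\
B(\rho+y)-nb(\rho)&=\ell\,b'(\rho)n^{2/3}\big(w+o(1)\big).
\end{align*}
Define $M$ and $Z(\mu)$ from $\hat W$. By the second part of the main lemma, the first core corresponds to a point $w$ at which $\hat W(w)+w^2$ is within $o(1)$ of its minimum. The minimum point is unique, so $w-Z\to0$ in probability. This is the case $\mu=0$.

Now fix $w$ and let $i=\lceil nb(\rho)+\ell\,b'(\rho)n^{2/3}w\rceil$. Both $\hat J(X_i)$ and $\hat J(x_-)$ equal $J_0(\rho)+\tO(\sqrt n)$. By \eqref{gam}, the corresponding values of $\Gamma$ differ by $\tO(n^{-3/4})$. The main lemma therefore gives, in probability,
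\[
\beta^{-1}n^{2/3}\log(T_i/T')=\min_{w'\ge w}\big(\hat W(w')+w'^2\big)+M+o(1).
\]
The main term is at most $\mu$ exactly when $Z(\mu)\ge w$. It has no atom at any $\mu>0$, because the minima to the left and right of $w$, measured from the value at $w$, are independent and have continuous laws. Since $K(\lambda)\ge i$ means $T_i\le\lambda$, and $T'\to\lc$, the joint convergence follows.\qed

\begin{lem}\label{gauss}
Let $\Xi$ be the sum of $G_0$ and an independent centred Gaussian variable of fixed variance, and let $\vs^2=\Var\Xi>0$. Uniformly in $\alpha$, the expression \eqref{exp} equals
\[
\Pr\Big[\Xi+\min_{|y|\le\delta_*}\big(\gamma W(y)+\eta y+a\sqrt n\,y^2\big)\le\vs\alpha\Big].
\]
\end{lem}

\begin{proof}
By monotonicity we may assume $|\alpha|\le\log n$. By Lemma \ref{kmt},
\[
c(y):=\vs^{-2}\,\E\big[\Xi(\gamma W(y)+\eta y)\big]=c_2y-\frac{\gamma^2|y|}{2\vs^2}+O(y^2).
\]
The process $V(y)=\gamma W(y)+\eta y+a\sqrt n\,y^2-c(y)\Xi$ is independent of $\Xi$. Our event says that $(1+c(y))\Xi+V(y)\le\vs\alpha$ for some $y$. Its probability is therefore
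\[
\E\,\Phi(\alpha+\Theta/\vs),\qquad\Theta=-\min_{|y|\le\delta_*}\frac{V(y)+\vs\alpha c(y)}{1+c(y)}.
\]
The numerator is $\tO(n^{-1/6})$, and $c(y)=\tO(n^{-1/3})$. So $\Theta=\Theta'+\tO(n^{-1/2})$, where
\[
\Theta'=-\beta n^{-1/6}\min_{|w|\le\log n}\big(\hat W(w)+w^2+n^{-1/6}\psi(w)\big),\qquad\psi(w)=\zeta_1w+\zeta_2|w|.
\]
Here $\zeta_1$ is a fixed linear combination of $\eta$, $\Xi$ and $\alpha$, and $\zeta_2=\beta(\Xi-\vs\alpha)/(2\vs^2)$.

By the Lipschitz property in Lemma \ref{kmt}, the projections of $\eta$ and $\Xi$ on the span of $(W(y))_{|y|\le\delta_*}$ have variance $O(\delta_*)$. Subtracting them changes $\Theta'$ by $\tO(n^{-1/2})$. We may thus assume that $(\zeta_1,\zeta_2)$ is independent of $\hat W$ on $[-\log n,\log n]$, with $\E\zeta_2=-\beta\alpha/(2\vs)$.

Given $\zeta_1$ and $\zeta_2$, let $F(\mu)=\E\min_{|w|\le\log n}(\hat W(w)+w^2+\mu\psi(w))$. At $\mu=0$ the minimum point $Z'$ is unique and has a symmetric law. So $F'(0)=\zeta_2\E|Z'|$. The Cameron--Martin formula gives
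\[
F''(\mu)=\E\Big[\min_w\big(\hat W+w^2+\mu\psi\big)\cdot\Big(\big({\textstyle\int}\psi'\,d\hat W\big)^2-{\textstyle\int}\psi'^2\Big)\Big],
\]
which is $\tO((1+|\zeta_1|+|\zeta_2|)^3)$ for $|\mu|\le1$. The restriction $|w|\le\log n$ is negligible, because $\Pr[|Z|>\log n]=e^{-\Omega(\log^3n)}$. Hence
\begin{align*}
\E\Theta'&=\beta n^{-1/6}\,\E M+\frac{\beta^2\alpha}{2\vs}\,n^{-1/3}\,\E|Z|+\tO(n^{-1/2}),\\
\E\Theta'^2&=\beta^2n^{-1/3}\,\E M^2+\tO(n^{-1/2}),\qquad\E|\Theta'|^3=\tO(n^{-1/2}).
\end{align*}
Taylor's formula for $\Phi$, with $\Phi''(\alpha)=-\alpha\phi(\alpha)$, gives \eqref{exp}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} inside the window.} Again we may assume $|\alpha|\le\log n$. The main terms of \eqref{exp} are Lipschitz in $\alpha$. So errors $\tO(1/n)$ in $Y$ are harmless, and it suffices to treat $\sqrt n\log(Y/\lc)$.

\mn{\it The time of birth.} Write $\hat J=\hat J(x_-)$. The main lemma gives
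\[
\log T'=\Psi_*(x_-)-\Gamma(\hat J)+\tO(1/n).
\]
The number $\hat J=J_0(\rho)+\tO(\sqrt n)$ is determined by the cell. Given the cell, $\sqrt n\,\Gamma(\hat J)$ is a sum of independent variables. Its variance is $kI(\rho)+\tO(n^{-1/2})$, and the third absolute moments add up to $O(n^{-1/2})$. By the Berry--Esseen theorem we may replace it by an independent Gaussian variable of variance $kI(\rho)$, at a cost of $\tO(n^{-1/2})$ in the distribution function. Lemmas \ref{kmt}, \ref{gauss} and \ref{var} now give \eqref{exp} with $\vs=\vs_1$.

\mn{\it The number of edges.} Let $J=J(x_-)$. By Step 5 of the main lemma, $\tau_J=T'+\tO(1/n)$. So $m'$ is within $\tO(1)$ of the number of random edges present at time $\tau_J$. These are the $e_J$ remaining edges and some of those deleted in earlier forced steps. Given the run, an edge deleted in a forced step at time $\tau$ is present with probability $\tau_J/\tau$, independently of the others. Let $\Sigma$ be the centred sum of these indicators.

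There are $e_j-e_{j+1}-1$ forced steps between free steps $j$ and $j+1$. They occur at times $\tau_j(1+\tO(1/n))$, and there are $O(n)$ in all. Thus, up to $\tO(1)$,
\[
\frac{m'-\Sigma}{\tau_J}=\frac{e_J}{\tau_J}+\sum_{j=1}^{J-1}\frac{e_j-e_{j+1}-1}{\tau_j}
=\frac{e_1}{\tau_1}+\sum_{j=2}^J\frac{e_j(\tau_{j-1}/\tau_j-1)-1}{\tau_{j-1}}.
\]
Here $e_1/\tau_1=n/k+O(1)$. By \eqref{tau}, \eqref{lin} and \eqref{mart},
\begin{equation}\label{taux}
\log\tau_{J(x)}=L(x)+\tO(n^{-1/2})\qquad(\rho-C\delta\le x\le x_0),
\end{equation}
and in particular $\tau_j\asymp e_j/n$. By \eqref{clock}, $e_j(\tau_{j-1}/\tau_j-1)=\xi_j+\tO((e_{j-1}-e_j)/e_j)$. After division by $\tau_{j-1}$, these errors telescope to $\tO(1)$.

By \eqref{taux} and \eqref{xy}, $\sum_j(1/\tau_{j-1}-e^{-L(y_j)})^2=\tO(1)$. So \eqref{mart} lets us replace $1/\tau_{j-1}$ by $e^{-L(y_j)}=(n/k)\,\omega_jq(y_j)^k$, and then $J$ by $\hat J$. Taking logarithms and using \eqref{tau}, we obtain
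\[
\log\frac{km'}n=\Psi_*(x_-)-\sum_{j\le\hat J}\omega_j\big(1-q(y_j)^k\big)(\xi_j-1)+\frac{k\,\Sigma}{\lc n}+\tO(1/n).
\]
By \eqref{forced}, the number of forced steps taken before the line reaches $x\ge\rho-C\delta$ is $n(r(\infty)-r(x))+\tO(\sqrt n)$. With \eqref{taux}, this shows that the conditional variance of $\Sigma$ is
\[
n\int_\rho^\infty\lc e^{-L}\big(1-\lc e^{-L}\big)r'\,dx+\tO(\sqrt n).
\]
Apply the Berry--Esseen theorem first to $\Sigma$, given the run, and then to the sum over $j$, given the cell. As before, we get \eqref{exp} for some constant $\vs>0$ that does not depend on $\Pi$.

To identify $\vs$, take $\Pi$ empty. Then $T'$ is arrival time number $m'$ of a Poisson process of rate $n/k$ that is independent of $m'$. Comparing the two Gaussian limits gives $\vs_1^2=\vs^2+k/\lc$. Hence $\vs=\vs_2$.\qed

\section{Closing Remarks}

The powers of $\log n$ in \eqref{exp} come from pathwise approximations, and we do not know whether they can be removed. Outside the window, our results cover deviations whose probability is $e^{-o(n)}$. For probabilities $e^{-\Theta(n)}$ the error in the main lemma is as large as the deviation, and we have not determined the rate function. As in \cite{Kim}, we have excluded the $2$-core of a graph and random $2$-SAT, where the transition is continuous.

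\begin{thebibliography}{99}
\small
\bibitem{Ba} A. D. Barbour, Brownian motion and a sharply curved boundary, \emph{Adv. Appl. Probab.} 13 (1981).
\bibitem{BG} V. Blinovsky and C. Greenhill, Asymptotic enumeration of sparse uniform hypergraphs with given degrees, \emph{European J. Combin.} 51 (2016); arXiv:1306.2012.
\bibitem{Bo} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984.
\bibitem{Ch} H. Chernoff, Estimation of the mode, \emph{Ann. Inst. Statist. Math.} 16 (1964).
\bibitem{CCKS} A. Coja-Oghlan, O. Cooley, M. Kang and K. Skubch, Core forging and local limit theorems for the $k$-core of random graphs, \emph{J. Combin. Theory Ser. B} 137 (2019); arXiv:1707.03556.
\bibitem{Da} H. E. Daniels, The maximum of a Gaussian process whose mean path has a maximum, with an application to the strength of bundles of fibres, \emph{Adv. Appl. Probab.} 21 (1989).
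\bibitem{DM} A. Dembo and A. Montanari, Finite size scaling for the core of large random hypergraphs, \emph{Ann. Appl. Probab.} 18 (2008); arXiv:math/0702007.
\bibitem{GW} P. Groeneboom and J. A. Wellner, Computing Chernoff's distribution, \emph{J. Comput. Graph. Statist.} 10 (2001).
\bibitem{JLM} S. Janson, G. Louchard and A. Martin-L\"of, The maximum of Brownian motion with parabolic drift, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{JL} S. Janson and M. J. Luczak, Asymptotic normality of the $k$-core in random graphs, \emph{Ann. Appl. Probab.} 18 (2008); arXiv:math/0612827.
\bibitem{Kim} J. H. Kim, Poisson cloning model for random graphs, arXiv:0805.4133 (2008).
\bibitem{KP} J. Kim and D. Pollard, Cube root asymptotics, \emph{Ann. Statist.} 18 (1990).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
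\bibitem{MW} B. D. McKay and N. C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, \emph{Combinatorica} 11 (1991).
\bibitem{Mo} M. Molloy, Cores in random hypergraphs and Boolean formulas, \emph{Random Structures Algorithms} 27 (2005).
\bibitem{PSW} B. Pittel, J. Spencer and N. Wormald, Sudden emergence of a giant $k$-core in a random graph, \emph{J. Combin. Theory Ser. B} 67 (1996).
\bibitem{SS} A. D. Scott and G. B. Sorkin, Structure of random $r$-SAT below the pure literal threshold, arXiv:1008.1260 (2010).
\bibitem{Wu} M. Wu, Decoding failure biases IBLT count measurements: a Gaussian-selection law at the peeling threshold, arXiv:2610.21418 (2026).
\bibitem{ZC} Y. Zhu and X. Chen, Revealing the phase transition behaviors of $k$-core percolation in random networks, arXiv:1710.02959 (2017).
\end{thebibliography}

\end{document}
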